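\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amscd, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ev}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Meridian twists and twisted first homology]{Meridian twists and the twisted first homology of the handlebody mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_g$ be a handlebody of genus $g\ge2$. We give a short proof of the theorem of Ishida and Sato on the first homology of the mapping class group of $H_g$ with coefficients in $H_1(\partial H_g)$. The proof uses no group presentation, and its topological part is the same in every genus.
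\end{abstract}

\maketitle

\section{Introduction}

Fix an oriented 3-dimensional handlebody $H_g$ of genus $g\ge2$, with boundary $\Sigma_g$ and fundamental group $F_g$. Its mapping class group $\cH_g$ is a subgroup of the mapping class group $\cM_g$ of $\Sigma_g$. We write $\cH_g^*$ and $\cM_g^*$ for the corresponding groups fixing a point of $\Sigma_g$, and $\cH_{g,1}$ for the handlebody group fixing a disk around that point. We put $H=H_1(\Sigma_g;\Z)$ and $N=H_1(H_g;\Z)$.

For surfaces, Morita~\cite{morita} proved that $H_1(\cM_g;H)\cong\Z/(2g-2)$ and $H_1(\cM_g^*;H)\cong\Z$. For free groups, Satoh~\cite{satoh} computed the first homology of $\Out F_g$ with coefficients in $N$ and in its dual. The handlebody case is due to Ishida and Sato~\cite{is}. The later stability theorems of \cite{rww,ls} show that $H_1(\cH_{g,1};H)$ is independent of $g$ for large $g$, but do not compute it. Our purpose is to give a simpler proof of the following result.

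\begin{theorem}[Ishida--Sato]\label{thm:main}
We have
\[
H_1(\cH_g;H)\cong
\begin{cases}
\Z/(2g-2)&\text{if }g\ge4,\\
\Z/4\oplus\Z/2&\text{if }g=3,\\
(\Z/2)^2&\text{if }g=2.
\end{cases}
\]
The natural map $H_1(\cH_g;H)\to H_1(\cM_g;H)$ is onto. Its kernel is trivial for $g\ge4$ and is $\Z/2$ for $g=2,3$.
\end{theorem}

We also obtain the pointed version. In genus two it corrects \cite[Theorem~1.2]{is}, which has only one summand $\Z/2$; see Remark~\ref{rem:correction}.

\begin{theorem}\label{thm:pointed}
We have
\[
H_1(\cH_{g,1};H)\cong H_1(\cH_g^*;H)\cong
\begin{cases}
\Z&\text{if }g\ge4,\\
\Z\oplus\Z/2&\text{if }g=3,\\
\Z\oplus(\Z/2)^2&\text{if }g=2.
\end{cases}
\]
The natural map $H_1(\cH_g^*;H)\to H_1(\cM_g^*;H)$ is onto, and its kernel is the torsion subgroup.
\end{theorem}

In \cite{is}, Theorem~\ref{thm:main} is deduced for $g\ge4$ from a theorem of Luft and both of Satoh's computations. The cases $g=2$ and $g=3$ are two separate calculations with the twelve families of relations in Wajnryb's presentation~\cite{wajnryb}. We replace all three arguments by one splitting.

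\begin{theorem}\label{thm:split}
For every $g\ge2$, the natural map
\[
H_1(\cH_g;H)\longrightarrow H_1(\cM_g;H)\oplus H_1(\Out F_g;N)
\]
is an isomorphism.
\end{theorem}

The idea is as follows. A rotation of order $g$ forces a crossed homomorphism to send each nonseparating meridian twist to a multiple of the meridian. The sum of these multiples over the boundary of a pair of pants is a constant, and this constant is the only obstruction to descending to $\Out F_g$. The same argument gives Morita's value of $H_1(\cM_g;H)$. We also give a direct proof of Satoh's value of $H_1(\Out F_g;N)$, so Theorem~\ref{thm:main} depends on neither computation.

Several ingredients are borrowed. As in \cite{is}, we use Luft's theorem to pass to $\Out F_g$, and the unit tangent bundle for a lower bound. The crossed homomorphism given by that bundle goes back to Morita~\cite{morita} and Trapp~\cite{trapp}. Our function $c$ on meridians is modelled on the winding number functions of Humphries and Johnson~\cite{hj}. The extra class in genus three is the classical nonzero element of $H^1(\GL_3(\mathbb F_2);\mathbb F_2^3)$, which we describe by the oriented Fano planes familiar from the octonions.

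In Section~\ref{sec:prelim}, we fix notation and state the classical facts we need. In Section~\ref{sec:split}, we prove Theorem~\ref{thm:split}. In Section~\ref{sec:out}, we treat $\Out F_g$ and finish the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:pointed}, we deduce Theorem~\ref{thm:pointed}.

\section{Preliminaries}\label{sec:prelim}

A \emph{meridian} is an essential simple closed curve in $\Sigma_g$ that bounds a disk in $H_g$. A \emph{meridian system} consists of $g$ disjoint meridians with connected complement. Every nonseparating meridian lies in such a system, and $\cH_g$ acts transitively on nonseparating meridians. We use four classical theorems.

\begin{enumerate}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\item The map $\cH_g\to\Out F_g$ is onto, and its kernel $\cL_g$ is generated by the Dehn twists along meridians (Luft~\cite{luft}).
\item Any two meridian systems are related by isotopies and slides (\cite{singer}; see also \cite[Section~2.1]{os}). A slide replaces a curve $\alpha$ of the system by a curve that bounds a pair of pants together with $\alpha$ and another curve of the system.
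\item The group $\cM_g$ is generated by the twists along $2g-1$ nonseparating meridians and along $g$ curves $\beta_1,\dots,\beta_g$ that represent a basis of $N$ (Lickorish~\cite{lickorish}).
\item For a basis $y_1,\dots,y_g$ of $F_g$, the group $\Aut F_g$ is generated by the automorphisms $\varepsilon_i\colon y_i\mapsto y_i^{-1}$ and $\rho_{ij}\colon y_i\mapsto y_iy_j$ $(i\ne j)$, each of which fixes the other basis elements (Nielsen; see \cite[Section~I.4]{lyndon}).
\end{enumerate}

Let $A=\mathbb{Q}/\Z$. Since $A$ is injective, there is a natural isomorphism
\begin{equation}\label{eq:dual}
H^1(G;\Hom(M,A))\cong\Hom(H_1(G;M),A)
\end{equation}
for any group $G$ and $G$-module $M$. The functor $\Hom(-,A)$ detects isomorphisms and preserves the isomorphism type of finite abelian groups. It therefore suffices to study crossed homomorphisms, that is, maps $d$ with $d(fh)=d(f)+f\,d(h)$, modulo the coboundaries $f\mapsto fm-m$. The elements on which $d$ vanishes form a subgroup.

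Let $L$ be the kernel of $H\to N$, and put $H_A=H\otimes A$ and $L_A=L\otimes A$. Sending $m\in H_A$ to the map $u\mapsto u\cdot m$, given by the intersection pairing, identifies
\[
H_A=\Hom(H,A),\qquad L_A=\{m\mid L\cdot m=0\}=\Hom(N,A).
\]
We use one letter for an oriented curve and its homology class. The Dehn twist along $\alpha$ acts by $t_\alpha(m)=m+(\alpha\cdot m)\alpha$. Meridians span $L$, so by (A) the submodule of $H_A$ fixed by $\cL_g$ is $L_A$.

\section{Proof of Theorem~\ref{thm:split}}\label{sec:split}

Realize $H_g\subset\mathbb R^3$ as a regular neighborhood of the graph formed by the axis of a round sphere and $g$ equally spaced half great circles from pole to pole. The equatorial plane cuts $H_g$ into two balls. It meets $\Sigma_g$ in a meridian $\alpha_0$ around the axis and in $g$ further meridians $\alpha_1,\dots,\alpha_g$. Orient these curves as the boundary of the upper half of $\Sigma_g$. Then
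\[
\alpha_0+\alpha_1+\dots+\alpha_g=0,
\]
and any $g$ of the curves form a meridian system and a basis of $L$. The rotation $r\in\cH_g$ through $2\pi/g$ about the axis preserves $\alpha_0$ and permutes $\alpha_1,\dots,\alpha_g$ cyclically.

In this section, $G$ is $\cH_g$ or $\cM_g$, and $d\colon G\to H_A$ is a crossed homomorphism. For $f\in G$ and $t_\alpha\in G$, applying $d$ to $t_{f\alpha}f=ft_\alpha$ gives
\begin{equation}\label{eq:conj}
d(t_{f\alpha})=f\,d(t_\alpha)-(f\alpha\cdot d(f))\,f\alpha .
\end{equation}

\begin{lemma}\label{lem:twist}
\begin{enumerate}
\item If $\alpha$ is an oriented nonseparating meridian, then $d(t_\alpha)=c(\alpha)\,\alpha$ for a unique $c(\alpha)\in A$. When $G=\cM_g$, this holds for all oriented nonseparating curves.
\item If $\delta$ is a separating meridian, then $d(t_\delta)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Uniqueness holds because $\alpha$ is primitive. By \eqref{eq:conj} and transitivity, we may assume $\alpha=\alpha_0$. Put $v=d(t_{\alpha_0})$. For $1\le i\le g$, equation~\eqref{eq:conj} with $f=t_{\alpha_i}$ reads
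\[
(\alpha_i\cdot v)\,\alpha_i=(\alpha_0\cdot d(t_{\alpha_i}))\,\alpha_0 .
\]
As $g\ge2$, the classes $\alpha_0$ and $\alpha_i$ are part of a basis of $H$. Hence $\alpha_i\cdot v=0$ for all $i$, so $v\in L_A$. Next,
\[
0=\alpha_1\cdot d(r^g)=\alpha_1\cdot(1+r+\dots+r^{g-1})\,d(r)=-\alpha_0\cdot d(r).
\]
So \eqref{eq:conj} with $f=r$ gives $rv=v$. Since $r$ permutes the basis $\alpha_1,\dots,\alpha_g$ cyclically, $v$ is a multiple of $\alpha_1+\dots+\alpha_g=-\alpha_0$.

(2) A disk bounded by $\delta$ cuts $H_g$ into two handlebodies, and accordingly $H=H'\oplus H''$. The first handlebody has a hyperelliptic involution that rotates this disk through $\pi$. Undoing the rotation in a collar and extending by the identity, we get $s\in\cH_g$ with $s^2=t_\delta$, acting as $-1$ on $H'$ and as $1$ on $H''$. Thus $d(t_\delta)=(1+s)\,d(s)$ lies in $H''\otimes A$. By symmetry it also lies in $H'\otimes A$, so it is zero.
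\end{proof}

Reversing the orientation of $\alpha$ changes the sign of $c(\alpha)$. Adding the coboundary of $m\in H_A$ to $d$ adds $\alpha\cdot m$ to $c(\alpha)$. Moreover, \eqref{eq:conj} becomes
\begin{equation}\label{eq:c}
c(f\alpha)=c(\alpha)-f\alpha\cdot d(f).
\end{equation}
Call a pair of pants $P\subset\Sigma_g$ \emph{good} if it is bounded by three nonseparating meridians. Give these the boundary orientation, and put
\[
\kappa(d)=\sum_{\alpha\subset\partial P}c(\alpha)\in A .
\]

\begin{lemma}\label{lem:kappa}
The element $\kappa(d)$ does not depend on the good pair of pants $P$. It depends only on the cohomology class of $d$, and $(2g-2)\,\kappa(d)=0$.
\end{lemma}

\begin{proof}
The three curves of $\partial P$ add up to zero in $H$. So the sum is unchanged if we add a coboundary to $d$. By \eqref{eq:c}, it is also unchanged if we replace $P$ by $fP$ with $f\in\cH_g$.

The complement of $P$ is connected, since otherwise one of its components would be bounded by a single curve of $\partial P$, and that curve would separate. Three disjoint disks bounded by $\partial P$ therefore cut $H_g$ into a ball and a handlebody of genus $g-2$, each with three marked disks on its boundary. These pieces are the same for every $P$, so $\cH_g$ acts transitively on good pairs of pants.

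Finally, each half of $\Sigma_g$ is a sphere with $g+1$ holes. Cut it into $g-1$ pairs of pants. Each cutting curve lies on the boundary of one of the two balls, so it is a meridian. It is homologous, up to sign, to the sum of a nonempty proper subset of $\{\alpha_0,\dots,\alpha_g\}$, so it is nonseparating. Thus $\Sigma_g$ is a union of $2g-2$ good pairs of pants. When we add up their boundary sums, each curve occurs twice with opposite orientations. Hence $(2g-2)\,\kappa(d)=0$.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $\kappa(d)=0$, then $d$ is cohomologous to a crossed homomorphism that vanishes on $\cL_g$. If in addition $G=\cM_g$, then $d$ is a coboundary.
\end{lemma}

\begin{proof}
Add a coboundary so that $c(\alpha_1)=\dots=c(\alpha_g)=0$. The pair of pants in a slide is good. So if $c$ vanishes on a meridian system, it still does after a slide. By (B), $c$ vanishes on all nonseparating meridians. By Lemma~\ref{lem:twist} and (A), $d$ vanishes on $\cL_g$.

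If $G=\cM_g$, add also the coboundary of the element $m\in L_A$ with $\beta_i\cdot m=-c(\beta_i)$ for all $i$. This does not change $c$ on meridians. Now $d$ vanishes on all the generators in (C).
\end{proof}

\begin{lemma}\label{lem:winding}
There is a crossed homomorphism $d\colon\cM_g\to H_A$ for which $\kappa(d)$ has order $2g-2$.
\end{lemma}

\begin{proof}
Let $U\Sigma_g$ be the unit tangent bundle. The kernel of the surjection $H_1(U\Sigma_g)\to H$ is generated by the class $z$ of a fiber, which has order $2g-2$ and is fixed by $\cM_g$. As $A$ is divisible, there is a homomorphism $\omega\colon H_1(U\Sigma_g)\to A$ with $\omega(z)=1/(2g-2)$. The map $\omega\circ f^{-1}-\omega$ kills $z$, so
\[
d(f)=\omega\circ f^{-1}-\omega\in\Hom(H,A)=H_A
\]
defines a crossed homomorphism.

Let $\vec\alpha\in H_1(U\Sigma_g)$ be the class of the lift of an oriented simple closed curve $\alpha$ by its tangent vectors. A twist inserts a copy of $\pm\vec\alpha$ at each crossing with $\alpha$, so $t_\alpha(\tilde u)=\tilde u+(\alpha\cdot u)\vec\alpha$ for any lift $\tilde u$ of $u\in H$ (see \cite{hj,trapp}). It follows that $u\cdot d(t_\alpha)=(u\cdot\alpha)\,\omega(\vec\alpha)$, that is, $c(\alpha)=\omega(\vec\alpha)$. By the Poincar\'e--Hopf theorem, $\sum_{\alpha\subset\partial P}\vec\alpha=\chi(P)z=-z$. Hence $\kappa(d)=-1/(2g-2)$.
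\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $C\subset A$ be the cyclic subgroup of order $2g-2$. By Lemmas~\ref{lem:kappa}--\ref{lem:winding}, $\kappa\colon H^1(\cM_g;H_A)\to C$ is an isomorphism. In particular,
\begin{equation}\label{eq:morita}
H_1(\cM_g;H)\cong\Z/(2g-2).
\end{equation}
This isomorphism $\kappa$ factors through the restriction to $\cH_g$. So $H^1(\cH_g;H_A)$ is the direct sum of $H^1(\cM_g;H_A)$ and the kernel of $\kappa\colon H^1(\cH_g;H_A)\to C$. By Lemma~\ref{lem:kernel} and the definition of $\kappa$, this kernel consists exactly of the classes that restrict to zero on $\cL_g$. The inflation--restriction sequence identifies it with $H^1(\Out F_g;L_A)$. Therefore restriction and inflation give an isomorphism
\[
H^1(\cM_g;H_A)\oplus H^1(\Out F_g;L_A)\longrightarrow H^1(\cH_g;H_A).
\]
By \eqref{eq:dual}, it is dual to the map in the theorem.
\end{proof}

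\section{Proof of Theorem~\ref{thm:main}}\label{sec:out}

It remains to find $H^1(\Out F_g;L_A)$. We use the notation of (D), write $y_i$ also for its class in $N$, and compose automorphisms from right to left.

\begin{lemma}\label{lem:upper}
The group $H^1(\Out F_g;L_A)$ is trivial for $g\ge4$, and has order at most $2$ for $g=2,3$.
\end{lemma}

\begin{proof}
Given a crossed homomorphism $d\colon\Out F_g\to\Hom(N,A)$, put $\ev{\varphi}{v}=d(\varphi)(\varphi v)$ for $v\in N$. This is additive in $v$, and
\[
\ev{\varphi\psi}{v}=\ev{\varphi}{\psi v}+\ev{\psi}{v}.
\]
For the coboundary of $m$ it equals $m(v)-m(\varphi v)$. So if $\varphi v=v$, then $\ev{\varphi}{v}$ depends only on the class of $d$, and
\begin{equation}\label{eq:inv}
\ev{\psi\varphi\psi^{-1}}{\psi v}=\ev{\varphi}{v}\quad\text{for all }\psi.
\end{equation}
Taking $\psi$ to be a permutation of the basis, we see that
\[
a=\ev{\varepsilon_i}{y_j},\qquad p=\ev{\rho_{ij}}{y_j},\qquad q=\ev{\rho_{ij}}{y_k}
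\]
do not depend on the distinct indices $i,j,k$. When $g=2$, set $q=0$.

Now use \eqref{eq:inv} with $\psi$ commuting with $\varphi$. The choices $\psi=\varepsilon_j$ and $\psi=\varepsilon_k$ give $2a=0$ and $2q=0$. For $g\ge3$, the choice $(\varphi,\psi,v)=(\varepsilon_1,\rho_{23},y_2)$ gives $a=0$. For $g\ge4$, the choice $(\rho_{12},\rho_{34},y_3)$ gives $q=0$. So it suffices to show that $d$ is a coboundary when $a=q=0$. Assume this, and put $u_{ij}=\ev{\rho_{ij}}{y_i}$.

We claim that $p=0$ and that $u_{ij}$ depends only on $j$. For $g\ge3$, evaluate both sides of the relation
\[
\rho_{kj}\rho_{ik}=\rho_{ik}\rho_{ij}\rho_{kj}
\]
on $y_j$ and on $y_i$. This gives $p=2p$ and $u_{kj}+u_{ik}=u_{ik}+u_{ij}$, as required. For $g=2$, only $p=0$ needs proof. The square of $\theta=\rho_{12}\varepsilon_1$ is conjugation by $y_2^{-1}$, so
\[
0=\ev{\theta^2}{y_1}=\ev{\theta}{\theta y_1+y_1}=-\ev{\theta}{y_2}=-p .
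\]

By the claim, we can add to $d$ the coboundary of the element $m$ with $m(y_j)=u_{ij}$. After this, $d(\rho_{ij})=0$ for all $i\ne j$. Evaluating $\varepsilon_j\rho_{ij}=\rho_{ij}^{-1}\varepsilon_j$ on $y_i$ now gives $\ev{\varepsilon_j}{y_j}=0$. Since $a=0$, we get $d(\varepsilon_j)=0$. Hence $d=0$ by (D).
\end{proof}

\begin{lemma}\label{lem:lower}
For $g=2,3$, the group $H^1(\Out F_g;L_A)$ is nonzero.
\end{lemma}

\begin{proof}
Let $V\cong L/2L$ be the kernel of multiplication by $2$ on $L_A$. Since $\rho_{ij}y_i-y_i=y_j$, the module $L_A$ has no nonzero invariant element. So the sequence $0\to V\to L_A\xrightarrow{2}L_A\to0$ shows that $H^1(\Out F_g;V)$ injects into $H^1(\Out F_g;L_A)$.

Suppose a group acts by affine maps on an affine space $X$ over $V$, inducing a given linear action on $V$. For $o\in X$, the map $\varphi\mapsto\varphi o-o$ is a crossed homomorphism, and it is a coboundary only if the action has a fixed point. As $\Out F_g\to\GL(L)$ is onto, it suffices to find such an action of $\GL(L)$ with no fixed point.

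\emph{The case $g=2$.} Let $E\to V\setminus\{0\}$ be any equivariant two-to-one map. Let $X(E)$ be the set of its eight sections, modulo switching all three values at once. Let a nonzero $v\in V$ act by switching the value over $v$. This makes $X(E)$ an affine space over $V$, on which the group acts by affine maps.

Take for $E$ the set of elements of order $4$ in $L/4L$, up to sign. In coordinates, its three fibers are
\[
\{\pm(1,0),\pm(1,2)\},\quad\{\pm(0,1),\pm(2,1)\},\quad\{\pm(1,1),\pm(1,-1)\}.
\]
The matrix $\operatorname{diag}(1,-1)$ fixes the first four elements and exchanges the last two. It thus acts on $X(E)$ as a nonzero translation, which has no fixed point.

\emph{The case $g=3$.} View $V\setminus\{0\}$ as the Fano plane, whose lines are the triples with sum zero. Choose a cyclic order on each line. A point $v$ then has three successors, one on each line through it. They represent the three nonzero classes of $V/\langle v\rangle$, so their sum is $0$ or $v$. Reversing one of these three lines changes the sum by $v$. Let $X$ be the set of choices for which the sum is $0$ at every point.

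The set $X$ is not empty. Indeed, identify $V$ with $\mathbb F_8=\mathbb F_2(\zeta)$, where $\zeta^3=\zeta+1$, and order the lines as $(\zeta^i,\zeta^{i+1},\zeta^{i+3})$. The successors of $v$ are $\zeta v$, $\zeta^2v$ and $\zeta^4v$, and their sum is zero.

Reversing a set of lines preserves $X$ exactly when the set contains an even number of lines through each point. Lines correspond to nonzero elements of $V^*$, and three distinct lines are concurrent exactly when these elements have sum zero. So the condition says that the indicator function of the set, extended by zero at the origin, is linear on $V^*$. Thus $X$ is an affine space over $V^{**}=V$, and $\GL(L)$ acts on it by affine maps. The matrix exchanging two basis vectors reverses the line through them, so it fixes no element of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:dual} and Lemmas~\ref{lem:upper} and~\ref{lem:lower}, $H_1(\Out F_g;N)$ is trivial for $g\ge4$ and is $\Z/2$ for $g=2,3$. Insert this and \eqref{eq:morita} into Theorem~\ref{thm:split}. The map to $H_1(\cM_g;H)$ is the projection onto the first summand.
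\end{proof}

\section{Proof of Theorem~\ref{thm:pointed}}\label{sec:pointed}

In this section we also use Morita's isomorphism $H_1(\cM_g^*;H)\cong\Z$ \cite[Corollary~5.4]{morita}. A subscript $G$ denotes coinvariants.

\begin{lemma}\label{lem:coinv}
The map $(H\otimes H)_{\cH_g}\to\Z$ given by the intersection pairing is onto. Its kernel is trivial for $g\ge3$ and has order at most $2$ for $g=2$.
\end{lemma}

\begin{proof}
Extend $x_i=\alpha_i$ $(1\le i\le g)$ to a symplectic basis $x_i,y_i$ of $H$, and work in the coinvariants. Applying $t_{\alpha_j}$ to $x_i\otimes y_j$ gives $x_i\otimes x_j=0$. Applying $t_{\alpha_i}$ to $y_i\otimes y_j$ and $y_j\otimes y_i$ gives $x_i\otimes y_j=y_j\otimes x_i=0$ for $i\ne j$, and $y_i\otimes x_i=-x_i\otimes y_i$. Lifts to $\cH_g$ of permutations of the basis of $N$ show that all the $x_i\otimes y_i$ are equal. So the image of $L\otimes H+H\otimes L$ is generated by $x_1\otimes y_1$, and it maps isomorphically onto $\Z$. The kernel in question is therefore isomorphic to the quotient by this image, which is $(N\otimes N)_{\GL(N)}$.

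In that quotient, applying $\rho_{ij}$ to $y_i\otimes y_k$ gives $y_j\otimes y_k=0$ whenever there is an index $i\notin\{j,k\}$. Nothing is left if $g\ge3$. If $g=2$, only $y_1\otimes y_2=y_2\otimes y_1$ is left, and applying $\varepsilon_1$ shows that its order is at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointed}]
We have $H_{\cH_g}=0$, because the meridian twists kill $L$ and the $\rho_{ij}$ kill $N$. The five-term sequence of the central extension $\Z\to\cH_{g,1}\to\cH_g^*$ then gives $H_1(\cH_{g,1};H)\cong H_1(\cH_g^*;H)$.

The forgetful maps $\cH_g^*\to\cH_g$ and $\cM_g^*\to\cM_g$ have kernel $\pi_1\Sigma_g$. They give a commutative diagram with exact rows
\[
\begin{CD}
(H\otimes H)_{\cH_g}@>>>H_1(\cH_g^*;H)@>>>H_1(\cH_g;H)@>>>0\\
@VVV@VVV@VVV\\
(H\otimes H)_{\cM_g}@>>>H_1(\cM_g^*;H)@>>>H_1(\cM_g;H)@>>>0.
\end{CD}
\]
The intersection pairing identifies $(H\otimes H)_{\cM_g}$ with $\Z$. The first map in the lower row is thus a map $\Z\to\Z$ with finite cokernel, so it is injective. The outer vertical maps are onto. By the snake lemma, so is the middle one, and hence $H_1(\cH_g^*;H)\cong\Z\oplus K$, where $K$ is its kernel. The snake lemma, Lemma~\ref{lem:coinv} and Theorem~\ref{thm:main} also show that $K=0$ for $g\ge4$, that $K\cong\Z/2$ for $g=3$, and that $|K|\le4$ for $g=2$.

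Let $g=2$. The quaternion group $Q=\{\pm1,\pm i,\pm j,\pm k\}$ has $24$ ordered generating pairs, which $\Aut Q$ permutes transitively. So $Q$ is a characteristic quotient of $F_2$, and $\Aut F_2$ acts on $E=Q\setminus\{\pm1\}$. The determinant pairing identifies $Q/\{\pm1\}=N/2N$ equivariantly with its dual $V$, so we may form the affine space $X(E)$ as in Lemma~\ref{lem:lower}. Conjugation by $i$ changes the signs of $j$ and $k$, and therefore acts on $X(E)$ as a nonzero translation.

Through $\cH_2^*\to\Aut F_2$, we obtain a crossed homomorphism $d\colon\cH_2^*\to V\subset H_A$ with $2d=0$. It is nonzero on $\pi_1\Sigma_2$, since this subgroup maps onto the inner automorphisms. Coboundaries vanish on $\pi_1\Sigma_2$, so the class of $d$ lies outside the subgroup $H^1(\cH_2;H_A)\cong(\Z/2)^2$. Hence
\[
H^1(\cH_2^*;H_A)\cong A\oplus\Hom(K,A)
\]
contains $(\Z/2)^3$. Together with $|K|\le4$, this forces $K\cong(\Z/2)^2$.
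\end{proof}

\begin{remark}\label{rem:correction}
Theorem~1.2 of \cite{is} gives $H_1(\cH_2^*;H)$ as $\Z\oplus\Z/2$. Its proof takes $(H\otimes H)_{\cH_g}$ to be $\Z$ for all $g\ge2$, but the lemma it quotes computes $(L\otimes H)_{\cH_g}$. In genus two, the class $y_1\otimes y_2$ survives and accounts for the extra summand. This does not affect Theorem~\ref{thm:main}. Our references to \cite{is} are to the arXiv version of February 2015, which we have not compared with the journal version.
\end{remark}

\end{document}
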